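\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A direct proof of the elliptic Morse index theorem]{A direct proof of the Morse index theorem for elliptic operators on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the domain of a selfadjoint elliptic operator is deformed, the change in its Morse index is measured by the Maslov index of a path of Cauchy data spaces. We derive this theorem of Cox, Jones and Marzuola directly from the definition of the Maslov index. Each local eigenvalue count in that definition is a difference of two Morse indices, one for the given problem and one for a Robin problem, and the resulting sum telescopes. The proof uses no spectral parameter, homotopy invariance or crossing forms. We also treat continuous coefficients for which unique continuation fails: we determine exactly when the Maslov index is defined, and show that the formula holds in every such case.
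\end{abstract}

\maketitle

\section{Introduction}

The Morse index of a selfadjoint elliptic operator $L$ is the number of its negative eigenvalues. If $L$ comes from linearizing a parabolic equation about an equilibrium, this is the number of unstable directions. One way to find it is to deform the underlying domain to a simpler one, keeping track of the times at which $Lu=0$ has a nonzero solution satisfying the boundary conditions.

In one dimension this is the content of the theorems of Sturm and Morse. Smale \cite{S65} carried it out for the Dirichlet problem in any dimension. For other boundary conditions the eigenvalues can move either way, and the times must be counted with signs. The appropriate count is the Maslov index, which was used for ordinary differential equations by Arnol$'$d \cite{A85} and for star-shaped domains by Deng and Jones \cite{DJ11}. Cox, Jones and Marzuola \cite[Theorem 1]{CJM15} allowed a general family of domains $\{\Omega_t\}_{a\le t\le b}$ and obtained the formula
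\[
	\Mas(\mu(t);\nu)=\Mor(L|_{\Omega_a})-\Mor(L|_{\Omega_b}).
\]
Here $\mu(t)$ consists of the Cauchy data of solutions to $Lu=0$ on $\Omega_t$, and $\nu$ encodes the boundary condition.

Their proof introduces a spectral parameter $\lambda$. It builds a two-parameter family of Lagrangian subspaces from local Robin-to-Robin maps, proves that this family is differentiable in $\lambda$, applies homotopy invariance to a rectangle, and evaluates two sides of the rectangle by crossing forms. The rectangle and the crossing forms also underlie \cite{CJLS16,LS18} and the abstract spectral flow formula in \cite{BZ05}. In \cite{CLS22} the monotonicity in $\lambda$ is obtained from complex analysis instead. More recent proofs of related formulas concern reductions of finite codimension \cite{V24} or finite-dimensional boundary spaces \cite{HPW26}.

In this paper we keep $\lambda=0$. The Maslov index is defined by counting, on short time intervals, the eigenvalues of a unitary operator $S(t)$ in a small arc. We show that $e^{i\theta}$ is an eigenvalue precisely when a certain Robin problem, depending on $\theta$, has a kernel. Since the Robin forms decrease with $\theta$, it follows that
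\begin{equation}\label{eq:idea}
	\#\{\text{eigenvalues $e^{i\theta}$ of $S(t)$ with } 0\le\theta\le\epsilon\}
	=\Mor(\text{Robin problem at }\epsilon)-\Mor(L|_{\Omega_t})
\end{equation}
if $e^{i\epsilon}$ is not an eigenvalue. On each of the time intervals in the definition, the Robin problem at $\epsilon$ has no kernel, so its Morse index is constant and cancels. This proves the formula. That $\mu(t)$ is a continuous path of Lagrangian subspaces follows from the invertibility of a single operator, with no need for local charts.

The ingredients have precedents. Counting eigenvalues of a boundary operator with a monotone family of Robin problems is Friedlander's method for the Dirichlet-to-Neumann map \cite{F91}; see \cite{CJM17} for a symplectic version. The approximation of a constraint by a large boundary term is Courant's penalty method \cite{C43}. The non-real Robin condition in Proposition \ref{prop:path} was used by Cox, Latushkin and Sukhtayev \cite{CLS22} to give a formula for the unitary operator in the Dirichlet case. Our contribution is to combine these ideas so that the definition of the Maslov index can be evaluated term by term.

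There is one point to settle about the hypotheses. The theorem in \cite{CJM15} is stated for continuous coefficients, but its proof quotes a unique continuation result \cite{BR12} that assumes Lipschitz leading coefficients. We prove the formula for continuous coefficients whenever its left-hand side is defined, that is, whenever $\mu(t)$ is continuous. This is automatic under unique continuation, and we show that it can fail otherwise.

\subsection*{Outline of the paper}
Section \ref{sec:def} describes the setting and states the theorem. Sections \ref{sec:path} and \ref{sec:proof} contain the entire proof when unique continuation holds, and so replace the argument of \cite{CJM15}. Section \ref{sec:noUC} deals with the cases that argument does not cover. Standard facts on quadratic forms and the definition of the Maslov index are recalled in Appendices \ref{app:forms} and \ref{app:Maslov}.

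\section{Definitions and statement of results}\label{sec:def}

\subsection{The Morse index}
Let $\Omega\subset\bbR^n$ be a bounded Lipschitz domain, and consider the real Hilbert spaces $V=H^1(\Omega)$ and $E=H^{1/2}(\pO)$. Norms, inner products and adjoints refer to these spaces unless otherwise indicated. The inclusion $V\subset L^2(\Omega)$ is compact, and the trace $\gamma\colon V\to E$ is bounded and surjective, with kernel $H^1_0(\Omega)$ \cite[Chapter 3]{M00}. Hence $\gamma$ has a bounded right inverse $\ell$ with range $(\ker\gamma)^\perp$, and $\gamma^*\colon E\to V$ is bounded below and has the same range.

The boundary condition is specified by a closed subspace $\cX\subset V$ containing $H^1_0(\Omega)$. The space $F=\gamma(\cX)=\ell^{-1}(\cX)$ is closed in $E$, and $\cX=\gamma^{-1}(F)$. We write $P$ and $Q$ for the orthogonal projections of $E$ onto $F$ and $F^\perp$.

A bounded symmetric form $q$ on a closed subspace of $V$ is called \emph{coercive} if
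\begin{equation}\label{eq:coercive}
	q(u,u)\ge c\|u\|^2-C\|u\|_{L^2}^2
\end{equation}
for some constants $c>0$ and $C$. Its Morse index $\Mor(q)$ is the largest dimension of a subspace on which it is negative definite. We also set $\Mor_0(q)=\Mor(q)+\dim\ker q$.

\subsection{The family of domains}
Let $\varphi_t\colon\Omega\to\Omega_t$, $a\le t\le b$, be a $C^0$ family of Lipschitz diffeomorphisms. Thus each $\varphi_t$ is bi-Lipschitz, and both $\varphi_t$ and its Jacobian matrix $D\varphi_t$ depend continuously on $t$ in $L^\infty(\Omega)$. Put $G=\bigcup_t\Omega_t$ and let
\[
	D(u,v)=\int_G\left[a^{jk}(\partial_ju)(\partial_kv)+b^j(v\,\partial_ju+u\,\partial_jv)+d\,uv\right],
\]
where the coefficients are real and continuous on $\overline G$, and $(a^{jk})$ is symmetric and uniformly positive definite. Define forms $D_t$ and bounded selfadjoint operators $A_t$ on $V$ by
\[
	\ip{A_tu}{v}=D_t(u,v)=D|_{\Omega_t}(u\circ\varphi_t^{-1},v\circ\varphi_t^{-1}).
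\]

The coefficients of $D_t$ are polynomials in $|\det D\varphi_t|$, the entries of $(D\varphi_t)^{-1}$, and the coefficients of $D$ composed with $\varphi_t$. All of these vary continuously in $L^\infty(\Omega)$, so $A_t$ is norm continuous. Composition with $\varphi_t^{\pm1}$ is uniformly bounded in $H^1$ and in $L^2$, so ellipticity gives \eqref{eq:coercive} for $D_t$ with constants $c_0,C_0$ independent of $t$.

Let $L_{\cX,t}$ be the selfadjoint operator in $L^2(\Omega)$ associated with $D_t|_\cX$. By the minimax principle, its number of negative eigenvalues is $\Mor(L_{\cX,t})=\Mor(D_t|_\cX)$.

\subsection{The symplectic space}
Using the Riesz isomorphism $H^{-1/2}(\pO)\cong E$, we identify $\cH=H^{1/2}(\pO)\oplus H^{-1/2}(\pO)$ with the complexification of $E$, and write $f+ig$ for the pair $(f,g)$. The symplectic form is
\[
	\omega(z_1,z_2)=\ip{f_1}{g_2}-\ip{f_2}{g_1}=\ip{iz_1}{z_2}_\cH,\qquad z_j=f_j+ig_j,
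\]
where $\ip{\cdot}{\cdot}_\cH$ is the real inner product of $E\oplus E$. Subspaces and orthogonal projections in $\cH$ are understood in the real sense. A subspace $\mu$ is isotropic if $i\mu\perp\mu$, and Lagrangian if in addition $\cH=\mu\oplus i\mu$.

Call $u\in V$ a \emph{solution} at time $t$ if $D_t(u,v)=0$ for all $v\in H^1_0(\Omega)$. This is equivalent to
\[
	A_tu=\gamma^*g
\]
for some $g\in E$. The latter equation is Green's formula, and determines $g$ uniquely as the weak conormal derivative of $u$. The \emph{Cauchy data} of $u$ are $\tr_tu=\gamma u+ig$. The spaces denoted by $\mu(0,t)$ and $\nu$ in \cite{CJM15} are therefore
\[
	\mu(t)=\{\gamma u+ig: A_tu=\gamma^*g\},\qquad \nu=F\oplus iF^\perp.
\]
Clearly $\nu$ is Lagrangian. The solutions with zero Cauchy data form the space
\[
	N_t=\ker A_t\cap\ker\gamma,
\]
and we say that \emph{unique continuation holds} if $N_t=\{0\}$ for every $t$.

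\subsection{Statement of results}

\begin{theorem}\label{thm:main}
For every $t\in[a,b]$ the space $\mu(t)$ is Lagrangian and forms a Fredholm pair with $\nu$. The path $\mu(t)$ is continuous if and only if $\dim N_t$ is independent of $t$; in particular, it is continuous when unique continuation holds. Whenever it is continuous,
\begin{equation}\label{eq:main}
	\Mas(\mu(t);\nu)=\Mor(L_{\cX,a})-\Mor(L_{\cX,b}).
\end{equation}
\end{theorem}

The operators $L_{\cX,t}$ may have kernels at infinitely many times, including the endpoints. The example in Section \ref{sec:example} shows that the proviso about continuity cannot be omitted.

\section{The Lagrangian path}\label{sec:path}

In this section and the next we assume unique continuation. The only other properties of $D_t$ that we use are symmetry, norm continuity and uniform coercivity.

\begin{prop}\label{prop:path}
Each $\mu(t)$ is Lagrangian, and the orthogonal projection $P_{\mu(t)}$ is norm continuous in $t$.
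\end{prop}

\begin{proof}
If $A_tu_j=\gamma^*g_j$ for $j=1,2$, then $\ip{g_1}{\gamma u_2}=D_t(u_1,u_2)=\ip{\gamma u_1}{g_2}$. Thus $\mu(t)$ is isotropic.

On the complexification of $V$, let $T_t=A_t-i\gamma^*\gamma$. By coercivity and the Lax--Milgram lemma, $T_t$ is a compact perturbation of an invertible operator. If $T_tw=0$, then the imaginary part of the Hermitian product of $T_tw$ with $w$ gives $\gamma w=0$. Hence $A_tw=0$, and $w=0$ by unique continuation. So $T_t$ is invertible.

Given $z\in\cH$, put
\begin{equation}\label{eq:solve}
	w=u_1+iu_2=-iT_t^{-1}\gamma^*z,\qquad h=g_1+ig_2=i(\gamma w-z),
\end{equation}
with $u_j\in V$ and $g_j\in E$. Then $A_tw=\gamma^*h$, so $A_tu_j=\gamma^*g_j$, and
\[
	z=\gamma w+ih=(\gamma u_1+ig_1)+i(\gamma u_2+ig_2)\in\mu(t)+i\mu(t).
\]
Therefore $\mu(t)$ is Lagrangian and $P_{\mu(t)}z=\gamma u_1+ig_1$. This operator is norm continuous because $T_t^{-1}$ is.
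\end{proof}

\begin{lemma}\label{lem:Fredholm}
The spaces $\mu(t)$ and $\nu$ form a Fredholm pair.
\end{lemma}

\begin{proof}
We have $f+ig\in\mu(t)+\nu$ if and only if there is $u\in\ell f+\cX$ with $D_t(u,v)=\ip{g}{\gamma v}$ for all $v\in\cX$. (Such a $u$ is automatically a solution, since $H^1_0(\Omega)\subset\cX$.) With $P_\cX$ the orthogonal projection onto $\cX$, this says that $P_\cX(\gamma^*g-A_t\ell f)$ lies in the range of $P_\cX A_t|_\cX$. That range is closed and of finite codimension in $\cX$, by Lemma \ref{lem:forms}. Its preimage $\mu(t)+\nu$ is thus closed and of finite codimension in $\cH$, and $\mu(t)\cap\nu=i(\mu(t)+\nu)^\perp$ is finite-dimensional.
\end{proof}

\section{Proof of Theorem \ref{thm:main} under unique continuation}\label{sec:proof}

For a Lagrangian subspace $\mu$ let $\rho_\mu=2P_\mu-I$. This reflection is conjugate linear, since it equals $I$ on $\mu$ and $-I$ on $i\mu$. The Maslov index is defined in terms of the unitary operators $S(t)=\rho_{\mu(t)}\rho_\nu$; see Appendix \ref{app:Maslov}.

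Set $s_0=c_0/\|\gamma\|^2$. For $0<s<s_0$ the Robin form
\[
	q_{t,s}(u,v)=D_t(u,v)-s\ip{P\gamma u}{P\gamma v}+s^{-1}\ip{Q\gamma u}{Q\gamma v}
\]
is coercive on $V$ and norm continuous in $(t,s)$. For $s=0$ we put $q_{t,0}=D_t|_\cX$.

\begin{lemma}\label{lem:kernel}
If $0\le s<s_0$ and $\theta=2\arctan s$, then $\dim_\bbC\ker(S(t)-e^{i\theta})=\dim\ker q_{t,s}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(t)$ and $\nu_s=e^{i\theta/2}\nu=(1+is)\nu$. By conjugate linearity $\rho_{\nu_s}=e^{i\theta}\rho_\nu$, and $S(t)z=e^{i\theta}z$ is equivalent to $\rho_{\nu_s}z=\rho_\mu z$. This means that the decompositions of $z$ in $\nu_s\oplus i\nu_s$ and in $\mu\oplus i\mu$ coincide. Hence the eigenspace is $(\mu\cap\nu_s)\oplus i(\mu\cap\nu_s)$.

Suppose $s>0$. The elements of $\nu_s$ are $(p-sr)+i(sp+r)$ with $p\in F$ and $r\in F^\perp$, so
\[
	\nu_s=\{f+ig: g=(sP-s^{-1}Q)f\}.
\]
Thus $u$ is a solution with Cauchy data in $\nu_s$ if and only if $A_tu=\gamma^*(sP-s^{-1}Q)\gamma u$, that is, $u\in\ker q_{t,s}$. Likewise, $u$ is a solution with Cauchy data in $\nu$ if and only if $u\in\cX$ and $D_t(u,\cdot)$ vanishes on $\cX$, that is, $u\in\ker q_{t,0}$. In both cases $\tr_t$ maps $\ker q_{t,s}$ onto $\mu\cap\nu_s$, and it is injective by unique continuation.
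\end{proof}

The next lemma adds up these multiplicities, and gives \eqref{eq:idea}.

\begin{lemma}\label{lem:count}
Fix $t$ and $\sigma\in(0,s_0)$. If $\ker q_{t,s}\ne\{0\}$ for only finitely many $s\in[0,\sigma]$, then
\[
	\sum_{0\le s\le\sigma}\dim\ker q_{t,s}=\Mor_0(q_{t,\sigma})-\Mor(L_{\cX,t}).
\]
\end{lemma}

\begin{proof}
Let $m(s)=\Mor(q_{t,s})$ and $M(s)=\Mor_0(q_{t,s})$. If $0\le s<s'$, then $q_{t,s'}\le q_{t,s}$ on the domain of $q_{t,s}$, so $m$ and $M$ are nondecreasing by Lemma \ref{lem:forms}(ii). By Lemma \ref{lem:forms}(iii), $m$ is then left continuous and $M$ is right continuous at each $s>0$.

The function $M$ is also right continuous at $0$. Indeed, $D_t$ is uniformly positive on a subspace $\cX_+$ of codimension $M(0)$ in $\cX$. By the Cauchy--Schwarz inequality there are $\delta,C>0$ such that $D_t(x+y,x+y)\ge\delta\|x\|^2-C\|y\|^2$ for $x\in\cX_+$ and $y\in\cX^\perp$. Moreover $\|y\|\le\|\ell\|\,\|Q\gamma y\|$, because $y-\ell Q\gamma y\in\cX$. Therefore
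\[
	q_{t,s}(x+y,x+y)\ge\left(\delta-s\|\gamma\|^2\right)\|x\|^2+\left(s^{-1}\|\ell\|^{-2}-C-s\|\gamma\|^2\right)\|y\|^2.
\]
For small $s>0$ the form $q_{t,s}$ is thus positive definite on $\cX_+\oplus\cX^\perp$, which has codimension $M(0)$ in $V$. So $M(s)\le M(0)$, as required.

Now subdivide $[0,\sigma]$ at the points where $q_{t,s}$ has a kernel. Between consecutive points $s'<s''$ of the subdivision, $m=M$ is continuous and hence constant, so $M(s')=m(s'')$. The sum of $M(s)-m(s)$ over the subdivision therefore equals $M(\sigma)-m(0)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
By Section \ref{sec:path} the Maslov index is defined. Choose $t_j$ and $\epsilon_j$ as in Appendix \ref{app:Maslov}, with $\sigma_j=\tan(\epsilon_j/2)<s_0$. For $t\in[t_{j-1},t_j]$ the eigenvalue count $k(t,\epsilon_j)$ is finite, so Lemmas \ref{lem:kernel} and \ref{lem:count} give
\[
	k(t,\epsilon_j)=\Mor_0(q_{t,\sigma_j})-\Mor(L_{\cX,t}).
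\]
On this interval $e^{i\epsilon_j}$ is never an eigenvalue of $S(t)$. Hence $q_{t,\sigma_j}$ has no kernel, and $\Mor_0(q_{t,\sigma_j})$ is independent of $t$ by Lemma \ref{lem:forms}(iii). The definition \eqref{eq:Maslov} now reads
\[
	\Mas(\mu(t);\nu)=\sum_j\left[\Mor(L_{\cX,t_{j-1}})-\Mor(L_{\cX,t_j})\right]=\Mor(L_{\cX,a})-\Mor(L_{\cX,b}).\qedhere
\]
\end{proof}

\section{When unique continuation fails}\label{sec:noUC}

We now allow $N_t\ne\{0\}$ and prove the remaining assertions of Theorem \ref{thm:main}.

\subsection{Reduction to the previous case}\label{sec:reduction}
The space $N_t\subset\ker A_t$ is finite-dimensional. Let $\Pi_t$ be the orthogonal projection onto it, and put $\widehat A_t=A_t+\Pi_t$. The corresponding form is coercive with the same constants as $D_t$. Since the ranges of $A_t$ and $\gamma^*$ are orthogonal to $N_t$,
\begin{equation}\label{eq:hat}
	\widehat A_tu=\gamma^*g\quad\Longleftrightarrow\quad A_tu=\gamma^*g\ \text{ and }\ u\perp N_t.
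\end{equation}
Thus $\widehat A_t$ has unique continuation and defines the same space $\mu(t)$. It also has the same Morse index on $\cX$: the splitting $\cX=N_t\oplus(\cX\cap N_t^\perp)$ is orthogonal for both forms, which are nonnegative on the first summand and equal on the second. Applying Section \ref{sec:path} at a fixed $t$, we see that $\mu(t)$ is always Lagrangian and forms a Fredholm pair with $\nu$.

Next, $N_t$ is the kernel of the nonnegative operator $A_t^2+\gamma^*\gamma$. This is Fredholm, being uniformly positive on the finite-codimensional space $(\ker A_t)^\perp$. Fix $\tau$ and a sufficiently small $\delta>0$. For $t$ near $\tau$, the spectral projection of this operator for $[0,\delta]$ is continuous, has rank $\dim N_\tau$, and has range containing $N_t$. Therefore
\begin{equation}\label{eq:usc}
	\dim N_t\le\dim N_\tau\quad\text{for $t$ near $\tau$},
\end{equation}
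and $\Pi_t$ is continuous if $\dim N_t$ is constant. In that case Sections \ref{sec:path} and \ref{sec:proof} apply to the family $\widehat A_t$, so $\mu(t)$ is continuous and \eqref{eq:main} holds.

\subsection{Necessity of constant dimension}
For the converse we use the fact that all the $D_t$ come from a single form $D$. Call $U\in H^1(\bbR^n)$ a \emph{global solution} if $D(U,v)=0$ for all $v\in H^1(\bbR^n)$.

\begin{lemma}\label{lem:global}
The map $U\mapsto U\circ\varphi_t$ is a bijection from the global solutions supported in $\overline{\Omega_t}$ onto $N_t$.
\end{lemma}

\begin{proof}
The map is injective because $\partial\Omega_t$, a Lipschitz image of $\pO$, has measure zero. If $u\in N_t$, then $u\circ\varphi_t^{-1}\in H^1_0(\Omega_t)$, and its extension by zero is a global solution.

It remains to see that $u=U\circ\varphi_t$ lies in $N_t$ for every $U$ as in the statement. Extend $\varphi_t^{-1}$ to a Lipschitz map $\psi\colon\bbR^n\to\bbR^n$. For smooth $v$ on $\bbR^n$ we have $D_t(u,v)=D(U,v\circ\psi)=0$, after cutting off $v\circ\psi$ outside the bounded set $G$. So $A_tu=0$ by density. The Jacobian determinant of a bi-Lipschitz map on a connected open set has one sign almost everywhere, so for each smooth $(n-1)$-form $\eta$ Stokes' theorem gives
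\[
	\int_{\pO}(\gamma u)\,\eta=\int_\Omega d(u\eta)=\pm\int_{\bbR^n}d(U\psi^*\eta)=0.
\]
Hence $\gamma u=0$.
\end{proof}

\begin{prop}\label{prop:converse}
If $\mu(t)$ is continuous, then $\dim N_t$ is constant.
\end{prop}

\begin{proof}
The maps $U\mapsto U\circ\varphi_t$ from $L^2(\bbR^n)$ to $L^2(\Omega)$ are uniformly bounded, and are strongly continuous in $t$ by the density of $C_c(\bbR^n)$. Fix $\tau$ and a global solution $W$ supported in $\overline{\Omega_\tau}$. We claim that $W\circ\varphi_t\in N_t$ for $t$ near $\tau$. Applied to a basis of such $W$, whose pullbacks remain independent near $\tau$, this gives $\dim N_t\ge\dim N_\tau$. Together with \eqref{eq:usc}, that proves the proposition.

Each $W\circ\varphi_t$ is a solution at time $t$. If the claim fails, there are $t_k\to\tau$ and multiples $W_k$ of $W$ such that $w_k=W_k\circ\varphi_{t_k}$ has Cauchy data $z_k=f_k+ig_k\in\mu(t_k)$ of norm one. Continuity of $\mu$ gives $z_k-P_{\mu(\tau)}z_k\to0$. By \eqref{eq:solve} for $\widehat A_\tau$, and \eqref{eq:hat}, there is a bounded sequence of solutions $u_k'\perp N_\tau$ at time $\tau$ with $\tr_\tau u'_k=P_{\mu(\tau)}z_k$. The functions $u_k=u_k'+\ell(f_k-\gamma u_k')$ then satisfy
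\[
	u_k\perp N_\tau,\qquad \gamma u_k=f_k,\qquad r_k:=A_{t_k}u_k-\gamma^*g_k\to0.
\]
Since $\|z_k\|=1$ and $\gamma^*$ is bounded below, $\liminf\|u_k\|>0$.

As $u_k-w_k\in H^1_0(\Omega)$, we may define $U_k=W_k+(u_k-w_k)\circ\varphi_{t_k}^{-1}\in H^1(\bbR^n)$, extending the second term by zero. This function vanishes outside $\Omega_\tau\cup\Omega_{t_k}$, and
\[
	U_k\circ\varphi_{t_k}=u_k,\qquad D(U_k,v)=\ip{r_k}{v\circ\varphi_{t_k}}\quad\text{for } v\in H^1(\bbR^n).
\]
In particular $\liminf\|U_k\|_{H^1}>0$, so $\widetilde U_k=U_k/\|U_k\|_{H^1}$ satisfies $D(\widetilde U_k,\cdot)\to0$ in $H^1(\bbR^n)^*$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a global solution $U$ supported in $\overline{\Omega_\tau}$. Ellipticity on $G$ gives $c\le D(\widetilde U_k,\widetilde U_k)+C\|\widetilde U_k\|_{L^2}^2$ with $c>0$, so $U\ne0$. By Lemma \ref{lem:global}, $U\circ\varphi_\tau$ is a nonzero element of $N_\tau$.

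On the other hand, the functions $\widetilde U_k\circ\varphi_{t_k}$ are orthogonal to $N_\tau$. They are bounded in $V$ and converge to $U\circ\varphi_\tau$ in $L^2$, hence weakly in $V$. So $U\circ\varphi_\tau\perp N_\tau$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{A discontinuous path}\label{sec:example}
Filonov \cite{Fi01} constructed a H\"older continuous, positive definite matrix function $(a^{jk})$ on $\bbR^3$, a real number $\lambda$ and a nonzero $U\in C_0^\infty(\bbR^3)$ such that $-\partial_j(a^{jk}\partial_kU)=\lambda U$. Take these $a^{jk}$, with $b^j=0$ and $d=-\lambda$, and let $\varphi_t(x)=tx$ on the unit ball. For small $a>0$ the Poincar\'e inequality gives $N_a=\{0\}$, while for large $b$ we have $0\ne U\circ\varphi_b\in N_b$. By Proposition \ref{prop:converse} the path $\mu(t)$ is discontinuous on $[a,b]$, so its Maslov index is undefined.

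\appendix

\section{Coercive forms}\label{app:forms}

\begin{lemma}\label{lem:forms}
Let $q$ be a coercive form on a closed subspace $Y\subset V$.
\begin{enumerate}
\item[(i)] The bounded selfadjoint operator on $Y$ representing $q$ is Fredholm. There is an orthogonal splitting $Y=Y_-\oplus\ker q\oplus Y_+$, with $\dim Y_-=\Mor(q)<\infty$, and a number $\delta>0$ such that $\pm q(u,u)\ge\delta\|u\|^2$ on $Y_\pm$.
\item[(ii)] $\Mor_0(q)$ is the largest dimension of a subspace on which $q\le0$.
\item[(iii)] Every coercive form $q'$ on $Y$ sufficiently close to $q$ in norm satisfies
\[
	\Mor(q)\le\Mor(q')\le\Mor_0(q')\le\Mor_0(q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:coercive} and the compactness of $V\subset L^2(\Omega)$, the operator is a compact perturbation of one that is at least $cI$. Its essential spectrum thus lies in $[c,\infty)$, and the spectral theorem gives the splitting. A subspace on which $q$ is negative definite meets $\ker q\oplus Y_+$ trivially, and one on which $q\le0$ meets $Y_+$ trivially. This proves (i) and (ii). If $\|q'-q\|<\delta$, then $q'$ is negative definite on $Y_-$ and positive definite on $Y_+$, which proves (iii).
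\end{proof}

\section{The Maslov index}\label{app:Maslov}

We use the same definition as \cite{CJM15}. It is due to Booss-Bavnbek and Furutani \cite{BF98}, following Phillips \cite{P96}; see also \cite{F04}. Two Lagrangian subspaces form a \emph{Fredholm pair} if their intersection has finite dimension and their sum is closed and has finite codimension. A path $\mu(t)$ is \emph{continuous} if $P_{\mu(t)}$ is norm continuous.

Let $\mu(t)$ be a continuous path of Lagrangian subspaces, each forming a Fredholm pair with $\nu$. Then $S(t)=(2P_{\mu(t)}-I)(2P_\nu-I)$ is unitary on the complex space $\cH$, and $1$ is not in its essential spectrum. Put
\[
	k(t,\epsilon)=\sum_{0\le\theta\le\epsilon}\dim_\bbC\ker\left(S(t)-e^{i\theta}\right).
\]
Choose $a=t_0<\dots<t_N=b$ and $\epsilon_j\in(0,\pi)$ so that, for $t\in[t_{j-1},t_j]$, the points $e^{\pm i\epsilon_j}$ are not in the spectrum of $S(t)$, and the spectrum in the arc $|\theta|\le\epsilon_j$ consists of eigenvalues of finite total multiplicity. At any given time every sufficiently small $\epsilon$ has these properties, and they persist for nearby times. By compactness, such a choice therefore exists with all $\epsilon_j$ below any prescribed positive bound. The Maslov index is
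\begin{equation}\label{eq:Maslov}
	\Mas(\mu(t);\nu)=\sum_{j=1}^N\left[k(t_j,\epsilon_j)-k(t_{j-1},\epsilon_j)\right],
\end{equation}
and it does not depend on the choices made.

The orientation is fixed by the relation $\omega(x,y)=\ip{Jx}{y}_\cH$, where $J$ is multiplication by $i$. A crossing with $\omega(x,\dot x)>0$ then counts positively. These are the conventions used in the proofs of \cite{CJM15}, although the explicit formula for $J$ displayed there has the opposite sign.

\begin{thebibliography}{99}

\bibitem{A85} V. I. Arnol$'$d, \emph{The Sturm theorems and symplectic geometry}, Funct. Anal. Appl. \textbf{19} (1985), 251--259.

\bibitem{BR12} J. Behrndt and J. Rohleder, \emph{An inverse problem of Calder\'on type with partial data}, Comm. Partial Differential Equations \textbf{37} (2012), 1141--1159.

\bibitem{BF98} B. Booss-Bavnbek and K. Furutani, \emph{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. \textbf{21} (1998), 1--34.

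\bibitem{BZ05} B. Booss-Bavnbek and C. Zhu, \emph{General spectral flow formula for fixed maximal domain}, arXiv:math/0504125.

\bibitem{C43} R. Courant, \emph{Variational methods for the solution of problems of equilibrium and vibrations}, Bull. Amer. Math. Soc. \textbf{49} (1943), 1--23.

\bibitem{CJLS16} G. Cox, C. K. R. T. Jones, Y. Latushkin and A. Sukhtayev, \emph{The Morse and Maslov indices for multidimensional Schr\"odinger operators with matrix-valued potentials}, arXiv:1408.1103.

\bibitem{CJM15} G. Cox, C. K. R. T. Jones and J. L. Marzuola, \emph{A Morse index theorem for elliptic operators on bounded domains}, Comm. Partial Differential Equations \textbf{40} (2015), 1467--1497; arXiv:1404.5981.

\bibitem{CJM17} G. Cox, C. K. R. T. Jones and J. L. Marzuola, \emph{Manifold decompositions and indices of Schr\"odinger operators}, Indiana Univ. Math. J. \textbf{66} (2017), 1573--1602.

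\bibitem{CLS22} G. Cox, Y. Latushkin and A. Sukhtayev, \emph{Fredholm determinants, Evans functions and Maslov indices for partial differential equations}, arXiv:2206.07677.

\bibitem{DJ11} J. Deng and C. Jones, \emph{Multi-dimensional Morse index theorems and a symplectic view of elliptic boundary value problems}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1487--1508.

\bibitem{Fi01} N. Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. (New York) \textbf{106} (2001), 3078--3086.

\bibitem{F91} L. Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. \textbf{116} (1991), 153--160.

\bibitem{F04} K. Furutani, \emph{Fredholm--Lagrangian--Grassmannian and the Maslov index}, J. Geom. Phys. \textbf{51} (2004), 269--331.

\bibitem{HPW26} X. Hu, A. Portaluri and L. Wu, \emph{Graph continuity and spectral flow for singular Sturm--Liouville families with varying domains}, arXiv:2611.39470.

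\bibitem{LS18} Y. Latushkin and S. Sukhtaiev, \emph{The Maslov index and the spectra of second order elliptic operators}, Adv. Math. \textbf{329} (2018), 422--486; arXiv:1610.09765.

\bibitem{M00} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{P96} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39} (1996), 460--467.

\bibitem{S65} S. Smale, \emph{On the Morse index theorem}, J. Math. Mech. \textbf{14} (1965), 1049--1055.

\bibitem{V24} H. Vit\'orio, \emph{The spectral flow of a restriction to a subspace and the Maslov indices in a symplectic reduction}, arXiv:2410.06930.

\end{thebibliography}

\medskip
\noindent{\small\emph{Note on Section \ref{sec:reduction}.} For operators with smooth coefficients, the continuity of the Cauchy data spaces under a constant-dimension hypothesis is due to B. Booss-Bavnbek, J. Deng, Y. Zhou and C. Zhu, \emph{Continuity of family of Calder\'on projections}, J. Funct. Anal. \textbf{285} (2023).}

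\end{document}
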